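# Strong quantum nonlocality with few product states in $N$-partite systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Shi and Zhang constructed strongly nonlocal sets of $d^N-(d-2)^N$ orthogonal product states in $(\mathbb C^d)^{\otimes N}$ for odd $N$, and asked for the minimum size of such sets. We prove that $N^{O(1)}$ product states suffice in every $N$-partite system with local dimensions at least three. We also consider the stricter property that their sets satisfy, namely that any $N-1$ parties have only trivial orthogonality-preserving measurements. For this property the minimum number of product states is at most $5d^{N-1}$ for all $N,d\ge3$, and equals $(1+o(1))d^{N-1}$ as $N,d\to\infty$.

**Keywords:** strong quantum nonlocality, orthogonal product sets, hypercubes

## 1 Introduction

An orthogonal product set (OPS) can be impossible to distinguish by local operations and classical communication (LOCC) [1]. Halder *et al.* [2] found a stronger effect. In a *strongly nonlocal* OPS, orthogonality-preserving local measurements cannot eliminate any state, however the parties are split into two groups. He, Shi and Zhang [3] constructed such sets for all odd $N$, of size $\prod_i d_i-\prod_i(d_i-2)$, and asked for the minimum size. Zhou, Gao and Yan [4] treated even $N$.

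These works prove a sufficient condition called *strongest nonlocality* [5]. In $(\mathbb C^d)^{\otimes N}$ it requires at least $d^{N-1}+1$ states [6], so it always gives sets of size exponential in $N$. For fixed $N$, the sets of [3] have about $2Nd^{N-1}$ states. The tripartite families of [7, 8] have $6d^2-O(d)$ states. Genuinely unextendible product bases were found recently [9, 10], and the example in [9] is a strongest nonlocal set of 14 states in three qutrits.

Smaller sets are known under weaker requirements. Entangled states attain the bound of [6] for three and four parties [11], and three entangled states can be strongly nonlocal for any $N$ [12]. The product sets of [13] are locally irreducible in every $(N-1)$-partition. To our knowledge, no strongly nonlocal OPS of subexponential size was known.

We address the question of [3] for both notions. Theorem 1 gives strongly nonlocal OPSs of size polynomial in $N$. Theorems 2 and 3 determine the minimum size of a strongest nonlocal OPS up to an absolute constant, and asymptotically when $N$ and $d$ both grow. The proofs use random or generic local bases.

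Section 2 fixes the definitions. Section 3 contains the polynomial construction, and Section 4 the strongest nonlocal sets. Applications and open problems follow in Sections 5 and 6. The proofs are in the appendices.

## 2 Preliminaries

All states are normalized. An operator $Z$ *preserves* an orthogonal set $\mathcal S$ if $\langle\psi|Z|\psi'\rangle=0$ for all distinct $\psi,\psi'\in\mathcal S$. An orthogonality-preserving local measurement (OPLM) is a local measurement whose POVM elements preserve the current set of states.

**Definition 1** [2]. An orthogonal set is *strongly nonlocal* if, in every bipartition, no state can be eliminated by OPLMs.

**Definition 2** [5]. An orthogonal set is *strongest nonlocal* if, for every party $k$, each operator $I_k\otimes E$ preserving it is scalar.

The operators in Definition 2 form a space that contains $I$ and is closed under adjoints. It therefore makes no difference whether we require $E\ge0$. The definition says that certain matrices built from the states have the largest possible rank [6].

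We call a choice of bases *generic* if it avoids the zeros of finitely many nonzero real-analytic functions on a product of unitary groups. A lower bound on a rank that holds for one choice holds for generic choices.

We use two published results.

**Lemma 1** [3, Section 3 and the proof of Theorem 1]. For odd $m\ge3$, the space $(\mathbb C^3)^{\otimes m}$ has an orthogonal product basis $\mathcal B=\mathcal O\cup\{|1\cdots1\rangle\}$ with the following properties.

1. $\mathcal O$ is strongest nonlocal and contains $|0\cdots0\rangle$.
2. The local vectors in $\mathcal O$ are $|0\rangle$, $|2\rangle$, and the pairs $(|0\rangle\pm|1\rangle)/\sqrt2$ and $(|1\rangle\pm|2\rangle)/\sqrt2$.
3. For each party $j$, $\mathcal O$ contains all $2^{m-1}$ states formed from a fixed vector at $j$ and one such pair at each other party.

**Lemma 2** (matrix Chernoff bound [14, Theorem 1.1]). Let $X_i$ be independent random $D\times D$ matrices with $0\le X_i\le\varepsilon I$ and $\sum_i\mathbb EX_i\ge\mu I$. Then $\sum_iX_i\ge\mu I/2$, except with probability at most $De^{-\mu/(8\varepsilon)}$.

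## 3 Construction of OPSs of polynomial size in $(\mathbb C^3)^{\otimes N}$

We use $O(\log N)$ parties as an address register, in the spirit of the address function of Boolean complexity. In each state, all but ten of the other parties hold $|0\rangle$. The address determines which of them carry a superposition.

Let $N$ be large, let $m$ be the least odd integer with $m\ge420\ln N$, and put

$$n=N-m,\qquad \varepsilon=(29/30)^m\le N^{-14}.$$

Call $m$ of the parties *core* parties and the other $n$ *outer* parties.

**Points.** A point $x\in\mathbb Z_3^n$ has *type* $(a,b)$ if it has $a$ ones and $b$ twos. We use the following points.

| Name | Condition on the type |
|---|---|
| full | $\min(a,b)\le3$ and $\max(a,b)\le6$ |
| carrier | full, with $\max(a,b)=4$ |
| free | full, but not a carrier |
| partial | $\min(a,b)=4$ and $\max(a,b)\le6$ |

Choose a *parent* $p(x)$ for each free point $x$ by changing one coordinate:

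- If $a,b\le3$, change a $0$ to $2$.
- If $b\ge5$, change a $2$ to $0$, except that for type $(3,5)$ we change a $1$ to $0$.
- If $a\ge5$, use the previous rule with the roles of $1$ and $2$ exchanged.

Parents are full, and iterating $p$ always ends at a carrier. We say that $x$ and $p(x)$ are *linked*. The links form a forest in which each point has at most $2n$ children.

**Bases.** Each full point $x$ receives an orthogonal product basis $\mathcal B_x$ of the core.

Two states of $\mathcal B$ are *twins at $k$* if they differ only at party $k$. By Lemma 1, each $k$ has at least $2^{m-2}$ disjoint twin pairs. Reserve $n$ disjoint twin pairs, and let $\mathcal B^\circ$ be the set of unreserved states.

For a carrier $x$, obtain $\mathcal B_x$ from $\mathcal B$ by rotating each reserved pair within its span through a small angle $\theta_x>0$. Different carriers get different angles. The $2n$ rotated states are *private* to $x$.

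Then treat the free points, parents first. Choose a private state $\alpha_x$ of $p(x)$ that has not been chosen before, and a product unitary $V_x$ with $V_x|1\cdots1\rangle=\alpha_x$. Put $\mathcal B_x=V_x\mathcal B$. The states of $V_x\mathcal O$ are private to $x$.

**Lemma 3.** The choices can be made so that the following hold.

1. Every $\mathcal B_x$ is strongest nonlocal on the core.
2. Let $x,x'$ be distinct full points, not both carriers, and let $G$ be diagonal in both $\mathcal B_x$ and $\mathcal B_{x'}$. If $x,x'$ are not linked, then $G$ is scalar. If $x'=p(x)$, then $G$ has a single eigenvalue on $\mathcal B_{x'}\setminus\{\alpha_x\}$.
3. If $x$ and $p(x)$ are free, then $|\langle c|\phi\rangle|^2\le\varepsilon$ for all $c\in\mathcal B$ and $\phi\in\mathcal B_x$.

**Addresses.** We write $P_A$ for the projector onto the span of $A$.

**Lemma 4.** For large $N$, the set $\mathcal B^\circ$ has a partition into classes $A_{s,X}$, indexed by $s\in\{1,2\}$ and the six-element sets $X$ of outer parties, with the following properties.

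1. For any two classes and any core party $k$, some twin pair at $k$ has one state in each class.
2. Let $A$ be a class, and let $x$ and $p(x)$ be free. If $G$ is diagonal in $\mathcal B_x$ and $P_AGP_A=0$, then $G=0$.

Lemmas 3 and 4 are proved in Appendices A and B.

**Construction.** Let $X,Y$ be disjoint sets of outer parties with $|X|=6$ and $|Y|=4$. The *cube* $R_{s,X,Y}$ consists of the points with entries in $\{0,s\}$ on $X$, equal to $3-s$ on $Y$, and zero elsewhere. The union of all cubes is the set of carriers and partial points.

The *pieces* are the following pairs:

1. $(c,R_{s,X,Y})$, for each cube and each $c\in A_{s,X}$;
2. $(\alpha_x,\{x,p(x)\})$, for each free $x$;
3. $(\phi,\{x\})$, for each full $x$ and each $\phi\in\mathcal B_x$ not yet used in a piece through $x$.

In a piece $(\phi,R)$, the set $R$ is a Cartesian product with sides $\{t\}$ or $\{0,t\}$. Replace these sides by $|t\rangle$ and $(|0\rangle\pm|t\rangle)/\sqrt2$, respectively, and tensor with $\phi$. This gives $|R|$ orthogonal product states. Let $\mathcal S$ be their union over all pieces.

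Pieces through a common point have orthogonal core states, so $\mathcal S$ is an OPS. Every point used has at most ten nonzero entries. Hence

$$|\mathcal S|\le3^m(2n+1)^{10}=O(N^{472}).$$

**Theorem 1.** For all $N\ge3$ and $d_1,\dots,d_N\ge3$, the space $\bigotimes_i\mathbb C^{d_i}$ contains a strongly nonlocal OPS of size $O(N^{472})$, with an absolute implied constant. Moreover, in every bipartition, the outcomes of any finite adaptive sequence of OPLMs have the same distribution for all states of the set.

The proof is in Appendix C. It first shows that a POVM element is scalar on the core at each full point. Links and cubes then force these scalars to agree.

## 4 The construction for general systems $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_N}$

We now turn to strongest nonlocality. We thicken the outer layer used in [3] and keep only a small fraction of its states.

### 4.1 The decomposition of a thick layer

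Fix an integer $r$ with $1\le r\le\min_i d_i/3$. Split each local space into coordinate subspaces $L_+\oplus M\oplus L_-$ with $\dim L_\pm=r$. We omit the party index from these subspaces.

For $t\in\{+,-\}^N$, put $t_0=-t_N$. The *tile* $T_t$ is the tensor product whose $i$th side is

$$L_{t_i}\oplus M\ \ (\text{long})\quad\text{if }t_i=t_{i-1},\qquad\qquad L_{t_i}\ \ (\text{short})\quad\text{otherwise}.$$

Each tile has an odd number of short sides.

Consider a computational basis vector outside $M^{\otimes N}$. A coordinate in $L_\sigma$ forces $t_i=\sigma$, and a coordinate in $M$ forces $t_i=t_{i-1}$. So the vector lies in exactly one tile, and the tiles decompose $(M^{\otimes N})^\perp$. For $r=1$ and odd $N$, this is the outer layer of [3] up to relabelling. A decomposition for even $N$ was given in [4].

**Lemma 5.** At each party, $L_+\oplus M$ and $L_-\oplus M$ have orthogonal decompositions into subspaces $Q$, with $r\le\dim Q<2r$, such that:

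1. $P_QM=Q$ for each summand $Q$;
2. only scalar operators on $M$ commute with all the operators $P_MP_QP_M$ from the two decompositions.

The proof is in Appendix D.

### 4.2 Strongest nonlocal OPSs

**Construction.** Each tile is declared *dense* or *sparse*. Split every long side of a dense tile as in Lemma 5, and call the resulting tensor products *boxes*. A sparse tile is a single box.

In each box, choose an orthonormal basis of each short side, labelled by $\mathbb Z_r$. Fixing a tuple $z$ of these labels gives a *slice* of the box. In each slice, choose an orthonormal basis of each long factor, labelled $0,1,2,\dots$. Let $j$ denote a tuple of these labels. All these bases are independent parameters.

Each pair $(z,j)$ describes a product state, and all these states are orthogonal. We keep the following ones.

- In a dense tile, keep $(z,j)$ if $\sum z_i+\sum j_i\equiv0\pmod r$.
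- Sparse tiles are used only when all $d_i=d$. In a sparse tile with a long side, keep $(z,j)$ if $\sum j_i\equiv0\pmod{d-r}$ or if $z$ is a constant tuple.
- In a sparse tile with no long side, keep $z$ if some entry is zero.

**Lemma 6.** For generic bases, the kept states are strongest nonlocal in each of the following cases.

1. All tiles are dense.
2. All $d_i=d$, $N\ge7$ and $r\ge2\sqrt d$, and the sparse tiles are those with at least seven short sides.

The proof is in Appendix E. A dense tile keeps exactly a fraction $1/r$ of its states, which gives the next result.

**Theorem 2.** For all $N\ge3$ and all integers $1\le r\le\min_i d_i/3$, the space $\bigotimes_i\mathbb C^{d_i}$ contains a strongest nonlocal OPS of size

$$\frac1r\Big(\prod_i d_i-\prod_i(d_i-2r)\Big).$$

The case $r=1$ is the size in [3], and every $r>1$ gives fewer states. For $N=3$ and $d=3r$, we obtain $26d^2/9$ states in place of $6d^2-O(d)$.

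Let $f(N,d)$ be the minimum size of a strongest nonlocal OPS in $(\mathbb C^d)^{\otimes N}$.

**Theorem 3.** For all $N,d\ge3$, we have $f(N,d)\le d^N/\lfloor d/3\rfloor\le5d^{N-1}$ and

$$\sqrt{\frac N{N-1}}\ \le\ \frac{f(N,d)}{d^{N-1}}\ \le\ 1+O\Big(\frac1{\sqrt d}+\frac{\ln N}N\Big).$$

The proof is in Appendix F. The lower bound is a short refinement of the dimension count in [6].

## 5 Applications

**1. Quantum secret sharing.** In the setting of [3], a message is encoded in an OPS and the players are restricted to OPLMs. Theorem 1 gives a polynomial-size code on $N$ qutrits for which the players learn nothing, even if $N-1$ of them measure jointly. In particular, finite-round LOCC cannot decode it perfectly in any bipartition. We make no claim about the information gained by measurements that destroy orthogonality.

**2. Strong and strongest nonlocality.** On $N$ qutrits, strongest nonlocality needs more than $3^{N-1}$ states. Theorem 1 therefore separates the two notions exponentially for product states, as [12] does for entangled states.

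**3. The cost of avoiding entanglement.** Inequality (3) in Appendix F fails for $d^{N-1}+1$ states, so product states never attain the bound of [6] in $(\mathbb C^d)^{\otimes N}$. By Theorem 3, they attain it up to a factor $1+o(1)$.

## 6 Conclusion and Discussion

Polynomially many product states suffice for strong nonlocality. For strongest nonlocality, $(1+o(1))d^{N-1}$ product states are necessary and sufficient as $N,d\to\infty$.

The exponent in Theorem 1 has not been optimized, and the stated bound falls below $3^N$ only when $N$ is in the thousands. Theorem 2 improves on [3] as soon as all $d_i\ge6$. Neither result improves the 14-state example of [9].

Several questions remain. What is the best exponent in Theorem 1? Is there an explicit construction of polynomial size? What is the behaviour of $f(N,d)/d^{N-1}$ when only one of $N$ and $d$ grows?

## Appendix A. The proof of Lemma 3

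Strongest nonlocality is an open condition on orthonormal bases and is invariant under product unitaries. Thus part 1 holds when the angles are small.

Fix a free point $x$ and a core party, and let $\alpha$ be the local vector of $\alpha_x$ there. The local unitary sends $|0\rangle,|2\rangle$ to an orthonormal basis $f_0,f_2$ of $\alpha^\perp$. Choose this basis at random from the Haar measure. The six local vectors of $V_x\mathcal O$ are $f_i$ and, up to sign, $(\alpha\pm f_i)/\sqrt2$.

Almost surely, the following hold for each local vector $v$ of an earlier basis:

- $v$ is proportional to none of the six vectors;
- $v$ is orthogonal to none of the vectors $\alpha\pm f_i$;
- $v$ is orthogonal to $f_0$ or $f_2$ only if $v\propto\alpha$.

Write each of the seven local vectors of $\mathcal B$ as $\lambda\alpha+\nu v'$, with $v'$ a unit vector in $\alpha^\perp$. The number $|\langle v'|f_0\rangle|^2=1-|\langle v'|f_2\rangle|^2$ is uniform on $[0,1]$. With probability at least $1/15$, all seven such numbers lie in $[1/15,14/15]$. By Cauchy–Schwarz, every squared overlap between the seven vectors and the six vectors is then at most $(1+14/15)/2=29/30$.

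Fix a choice with all these properties at every core party. Every private state of a free point then has squared overlap at most $\varepsilon$ with every state of $\mathcal B$. This proves part 3.

For part 2, let $x$ be the point treated later, so $x$ is free. Private states of different points are distinct, and none lies in $\mathcal B^\circ$. Hence $\alpha_x$ belongs only to $\mathcal B_x$ and $\mathcal B_{p(x)}$.

Choose $\phi^*\in\mathcal B_{x'}$ not orthogonal to $V_x|0\cdots0\rangle$. It differs from $\alpha_x$ at every party. Any $\phi\in\mathcal B_{x'}\setminus\{\alpha_x\}$ differs from $\alpha_x$ at some party $j$. Take $\beta$ from the family for $j$ in Lemma 1(3). By the properties above, $V_x\beta$ is orthogonal to neither $\phi$ nor $\phi^*$. Non-orthogonal eigenvectors of a normal operator have the same eigenvalue, so $G$ has the same eigenvalue on $\phi$ and $\phi^*$. ∎

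## Appendix B. The proof of Lemma 4

Assign the states of $\mathcal B^\circ$ independently and uniformly to the $K=2\binom n6$ classes. There are polynomially many conditions, so it suffices to show that each fails with probability $e^{-\Omega(N)}$.

For part 1, the set $\mathcal B^\circ$ contains at least $2^{m-2}-2n$ disjoint twin pairs at $k$. The failure probability is at most $\exp(-(2^{m-2}-2n)/K^2)\le e^{-N}$.

For part 2, fix $A$ and $x$, and put $q=1/(2K)\ge N^{-6}$. Note that $2n\varepsilon\le q/8$. Let $O,O'$ be independent random subsets of $\mathcal B^\circ$, each containing every state independently with probability $q$. They can be coupled with $A$ so that $O\cup O'\subseteq A$.

Apply Lemma 2 to the sum over $c\in O'$ of the diagonal matrices with entries $|\langle c|\phi\rangle|^2$, $\phi\in\mathcal B_x$. Its expectation is at least $q(1-2n\varepsilon)I\ge qI/2$. Except with probability $3^me^{-q/(16\varepsilon)}$, we get

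$$\langle\phi|P_{O'}|\phi\rangle\ge q/4\qquad\text{for all }\phi\in\mathcal B_x.$$

Fix such an $O'$. For $G=\sum_\phi g_\phi|\phi\rangle\langle\phi|$, consider the positive quadratic forms $F_c(g)=\|P_{O'}G|c\rangle\|^2$. Lemma 3(3) gives $F_c(g)\le\varepsilon\|g\|^2$. Also,

$$\sum_{c\in\mathcal B^\circ}F_c(g)\ \ge\ \sum_\phi|g_\phi|^2\langle\phi|P_{O'}|\phi\rangle-2n\varepsilon\|g\|^2\ \ge\ \frac q8\|g\|^2.$$

By Lemma 2, $\sum_{c\in O}F_c$ is positive definite, except with probability at most $3^me^{-q^2/(64\varepsilon)}\le3^me^{-N^2/64}$. In that case $P_{O'}GP_O=0$ implies $G=0$, and hence so does $P_AGP_A=0$. ∎

## Appendix C. The proof of Theorem 1

For bounded $N$, use Theorem 2 with $d_i=3$ and $r=1$. For larger local dimensions, embed the qutrits and compress all POVM elements to them. It remains to treat the set $\mathcal S$ of Section 3.

For a partial point $x$, let $\mathcal B_x$ be the set of core states of the pieces through $x$. Put $W_x=\operatorname{span}\mathcal B_x$ for all full and partial points. Then $\mathcal S$ spans $\bigoplus_xW_x\otimes|x\rangle$. Let $P$ be the projector onto this space.

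Setting entries of a point of a cube to zero either stays in the cube or gives a full point. Therefore

$$W_x\subseteq W_{x'}\quad\text{whenever $x'$ arises from $x$ by setting entries to zero.}\tag{1}$$

For an operator $Z$, write $Z_{xx'}=\langle x|Z|x'\rangle$, an operator on the core. If $Z$ preserves $\mathcal S$, then $PZP$ is diagonal in $\mathcal S$. This has three consequences.

- **(a)** For $\phi\in\mathcal B_x$ and $\phi'\in\mathcal B_{x'}$, the entry $\langle\phi|Z_{xx'}|\phi'\rangle$ vanishes unless $\phi=\phi'$ and some piece $(\phi,R)$ contains both points. Within a piece, the entry depends only on the set of coordinates where $x$ and $x'$ differ.
- **(b)** For full $x,x'$, the operator $Z_{xx'}$ is diagonal in $\mathcal B_x$. If $x\ne x'$, it is singular, because two carriers share pieces only with states of $\mathcal B^\circ$, and other pairs share at most one piece. So it vanishes if it is scalar.
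- **(c)** If $Z_{xx'}=0$ for all distinct carriers of a cube $R_{s,X,Y}$, then $PZP$ is scalar on each piece with that cube. Indeed, each subset of $X$ splits into two sets of size at most three, so it is the set where two carriers of the cube differ.

In Steps 1 and 2, let $Z=I_k\otimes E$ preserve $\mathcal S$. We show that $PZP\propto P$.

**Step 1: There are scalars $\mu_x$ such that**

$$Z_{xx'}=\delta_{xx'}\mu_xI\qquad\text{for all full }x,x'.\tag{2}$$

If $k$ is a core party, this follows from (b) and Lemma 3(1).

Let $k$ be an outer party, and write $x[t]$ for $x$ with its $k$th entry set to $t$. If $x_k\ne x'_k$, then $Z_{xx'}=0$. Otherwise $Z_{xx'}=Z_{x[t]x'[t]}$ for all $t$.

*Carriers in a common cube.* Let $x\ne x'$ be such carriers, with $x_k=x'_k$. Suppose that $s=1$, the other case being symmetric. Put $t=0$ if $x_k=2$, and $t=2$ otherwise. Then $x[t]$ and $x'[t]$ are free, so $Z_{xx'}$ is diagonal in both $\mathcal B_x$ and $\mathcal B_{x[t]}$. By Lemma 3(2), it has a single eigenvalue on $\mathcal B_x$, apart from at most one private state. By (a), it annihilates all private states of $x$. Hence $Z_{xx'}=0$, and (c) applies to every cube.

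*Lines.* Consider a line $\{x[0],x[1],x[2]\}$ containing a full point. Then $x[0]$ is full. Let its type be $(a,b)$, and suppose by symmetry that $a\le b$. Call the line *good* if it contains two unlinked full points that are not both carriers.

- If $b\le3$, or if $a\le2$ and $b\le5$, all three points are full and at least one is free. Links contain no triangle, and a free point is linked to at most one carrier. So the line is good.
- If $a\le2$ and $b=6$, the pair $x[0],x[1]$ shows that the line is good.
- If $(a,b)=(3,4)$, the pair $x[0],x[2]$ shows that the line is good.

Only the types $(3,5)$ and $(3,6)$ remain. On these lines $x[1]$ is partial, and every full point is free and has a free parent. In particular, every carrier lies on a good line.

*Diagonal blocks and links.* Let $x$ be full. Let $x'=x$, or let $x'$ arise from $x$ by setting an entry other than the $k$th to zero. Then $x'[t]$ is full whenever $x[t]$ is. If the line of $x$ is good, (b) and Lemma 3(2) show that $Z_{xx'}$ is scalar.

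Otherwise, take a cube $R$ through $x[1]$, with class $A$. We have shown that $PZP$ is scalar on each piece $(c,R)$, and that $Z_{yy}$ is scalar for a carrier $y\in R$. Hence all these pieces have the same scalar $\mu$. By (1), $A\subseteq W_{x'[1]}$, so

$$P_AZ_{xx'}P_A=P_AZ_{x[1]x'[1]}P_A=\delta_{xx'}\mu P_A.$$

Lemma 4(2), applied to $Z_{xx'}-\delta_{xx'}\mu I$, shows that this difference is zero.

Distinct full points in a common piece are either linked or carriers in a common cube. Thus (a) and (b) give (2).

**Step 2: All the scalars agree.**

By (2) and (c), $PZP$ is scalar on every piece, and $\mu_x=\mu_{p(x)}$ for free $x$. The cubes $R_{s,X,Y}$ with given $s,Y$ all contain the carrier supported on $Y$. Their pieces therefore have a common scalar $\mu_s(Y)$. It suffices to show that all $\mu_s(Y)$ are equal.

Let $Y,Y'$ be disjoint four-element sets. Let $z$ be $2$ on $Y$, $1$ on $Y'$, and zero elsewhere. It lies in some cubes $R_{1,X,Y}$ and $R_{2,X',Y'}$. Thus $\langle c|Z_{zz}|c\rangle$ equals $\mu_1(Y)$ for $c\in A_{1,X}$, and equals $\mu_2(Y')$ for $c\in A_{2,X'}$.

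If $k$ is a core party, twins at $k$ give the same expectation value. Lemma 4(1) yields $\mu_1(Y)=\mu_2(Y')$. Any two four-element sets are disjoint from a common third one, so all the scalars agree.

If $k$ is an outer party and $k\in Y\cup Y'$, then $z[0]$ is full. So $Z_{zz}=Z_{z[0]z[0]}$ is scalar, and again $\mu_1(Y)=\mu_2(Y')$. The scalars are therefore constant on each of the two families

$$\{\mu_1(Y):k\in Y\}\cup\{\mu_2(Y):k\notin Y\},\qquad \{\mu_1(Y):k\notin Y\}\cup\{\mu_2(Y):k\in Y\}.$$

Take $x$ of type $(3,3)$ with $x_k=0$. The equality $\mu_{x[2]}=\mu_{x[1]}$ joins the two families. Hence $PZP\propto P$.

**Step 3: Several rounds.**

Fix a bipartition $S|\bar S$. A branch of the protocol has a cumulative POVM element $E\otimes G$ that preserves $\mathcal S$. We prove by induction that $E\otimes I$, $I\otimes G$ and $E\otimes G$ all compress to multiples of $P$.

Suppose that $\bar S$ measured last. By induction, and discarding branches of probability zero, we may normalize so that $P(E\otimes I)P=P$. Put $Z=E\otimes G$. By Steps 1 and 2, it suffices to prove

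$$PZP=P(I\otimes G)P.$$

Let $x^S$ be $x$ with its entries outside $S$ set to zero. We have $Z_{xx'}=E_{xx'}\otimes G_{xx'}$, where the factors act on the core parties of the two sides. The first factor depends only on $x^S,x'^S$, and the second only on $x^{\bar S},x'^{\bar S}$. We compare matrix entries between $W_x\otimes|x\rangle$ and $W_{x'}\otimes|x'\rangle$.

Suppose that $x^S$ is full. Then $P(E\otimes I)P=P$ and (1) give

$$(E_{xx'}\otimes I)\phi'=\delta_{x^Sx'^S}\,\phi'\qquad\text{for all }\phi'\in W_{x'}.$$

So the entries of $Z$ and $I\otimes G$ agree. The case of full $x'^S$ follows by taking adjoints.

Otherwise $x^S$ and $x'^S$ are partial, so each has at least eight nonzero entries. Then $S$ contains an outer party $k$, and $u=x^{\bar S}$ and $u'=x'^{\bar S}$ each have at most two nonzero entries. The previous case gives $Z_{u[t]u'[t]}=I\otimes G_{xx'}$ for all $t$. These points are full and lie on good lines. By (b) and Lemma 3(2), $G_{xx'}=\nu\delta_{uu'}I$ for some $\nu$.

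Consequently $Z_{xx'}=\nu(E\otimes I)_{xx'}$ and $(I\otimes G)_{xx'}=\nu\delta_{xx'}I$. Their entries agree because $P(E\otimes I)P=P$.

Every branch thus has the same probability for all states of $\mathcal S$. In particular, no state can be eliminated. ∎

## Appendix D. The proof of Lemma 5

Let $h=\dim M\ge r$ and $g=\lfloor h/r\rfloor$. For each sign, take a generic decomposition into $g$ summands of dimension $r$ and one of dimension $h+r-gr$. All these dimensions lie in $[r,2r)$ and are at most $h$. Hence part 1 holds.

For a generic $r$-dimensional summand $Q$, the operator $P_MP_QP_M$ has $r$ distinct nonzero eigenvalues. One example is $Q=\operatorname{span}\{\cos\theta_i\,e_i+\sin\theta_i\,\ell_i\}_{i=1}^r$, with orthonormal $e_i\in M$, orthonormal $\ell_i\in L_\pm$, and distinct $\theta_i\in(0,\pi/2)$. For each sign, the corresponding eigenvectors of the $g$ summands generically span a subspace of $M$ of dimension $gr>h/2$.

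Rotate one decomposition by a generic unitary of $M$. The two families of eigenvectors then span $M$, and no vector of one family is orthogonal to a vector of the other. A Hermitian operator in the commutant has all of them as eigenvectors, so it is scalar. The commutant is closed under adjoints, which proves part 2. ∎

## Appendix E. The proof of Lemma 6

The tiling is invariant under a cyclic shift of the parties combined with exchanging $L_+$ and $L_-$ at one party. By genericity, it suffices to find one choice of bases for which every $E\otimes I_N$ preserving the set is scalar. We may take $E$ Hermitian.

Call a tile *long* or *short* according to its $N$th side. Let $\pi$ delete the $N$th tensor factor. On short sides at parties $i<N$, use the computational basis in long tiles and the Fourier basis in short tiles. Choose all other bases generically.

We repeatedly use the argument of the Block Zeros Lemma [5]. Suppose that two disjoint families of kept states have only nonzero mutual overlaps at party $N$. Then $E$ vanishes between the spans of their images under $\pi$. Independent generic bases of two non-orthogonal subspaces have only nonzero overlaps.

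**Step 1: The tiles form a forest.**

Two tiles have no short side before position $N$. Call them *roots*, and put $C(T)=M^{\otimes(N-1)}$ for both. Their long sides have opposite signs.

For any other tile $T=T_t$, let $i$ be its first short position. Its *parent* is obtained by reversing $t_N,t_1,\dots,t_{i-1}$. This makes side $i$ long, leaves sides $i+1,\dots,N-1$ unchanged, and replaces side $N$ by its orthogonal complement. Let $C(T)$ be $\pi T$ with its first $i-1$ sides replaced by $M$. It is the intersection of $\pi T$ with the image of the parent. Call the spaces $C(T)$ *cells*.

A coordinate line in direction $N$ meets exactly two tiles, one for each value of $t_N$. They are the two roots if the other coordinates all lie in $M$, and otherwise they are a parent and its child. Thus the cells decompose the space of the first $N-1$ parties, and

$$\pi T=C(T)\oplus\bigoplus_{T'\text{ a child of }T}C(T').$$

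Each cell other than $M^{\otimes(N-1)}$ belongs to one long tile and one short tile.

**Step 2: Long tiles and dense short tiles.**

In a slice of a long tile, the images of the kept states span the image of the slice, since the congruence can be solved for $j_N$.

In a box of a dense short tile, the images of the kept states span the image of the box. This holds when all its slices use the same bases, by solving for $z_N$. Hence it holds generically.

Any two distinct images of slices of long tiles come from slices with non-orthogonal $N$th factors. So $E$ vanishes between them. Comparing a long tile $T$ with the root whose $N$th side lies in that of $T$ shows that $E$ also vanishes between $\pi T$ and $M^{\otimes(N-1)}$. Thus $M^{\otimes(N-1)}$ and the images of all slices of long tiles are invariant under $E$.

Likewise, $E$ vanishes between the images of distinct boxes of dense short tiles with the same $N$th side.

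**Step 3: Sparse short tiles.**

Put $w=d-r$. Let $S,S'$ be short tiles, at least one sparse, that are equal or have a common neighbour $T$ in the forest. Define a set $J$ of positions as follows.

- If $S=S'$, take its short positions other than the first one and $N$.
- If $S\ne S'$, take the short positions of $T$ other than the first one.

In both cases $|J|\ge4$. The sides in $J$ are short, and are the same in $S$, $S'$ and all their common neighbours.

Fix boxes $B\subseteq S$ and $B'\subseteq S'$, and put $H=P_{\pi B}EP_{\pi B'}$. By Step 2, $H$ commutes with the diagonal phase operators at positions in $J$. These operators translate Fourier labels. Let $H_{zz'}$ be the block of $H$ with labels $z,z'$ on the short sides before $N$. Then

$$H_{z+u,\,z'+u}=H_{zz'}\qquad\text{for all }u\in\mathbb Z_r^J.$$

We claim that $H_{zz'}=0$ if $(B,z)\ne(B',z')$. Give both slices the label $0$ at party $N$. Each translate then yields equations $\langle v|H_{zz'}|v'\rangle=0$, where $v,v'$ are the long parts of kept states in the two translated slices.

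There are $r^{|J|}\ge r^4\ge3w^2$ translates, and each shares a slice with at most two others. Select $w^2$ translates with no slice in common, and index them by $(a,a')\in\{0,\dots,w-1\}^2$.

To see that the equations generically have full rank, fix product bases of the long factors of $B$ and $B'$. In the pair indexed by $(a,a')$, shift the labels of one long factor cyclically by $a$ and $a'$, respectively. Each factor has dimension at most $w$, and the congruence can always be solved for its label. So every pair of basis vectors occurs as $(v,v')$. A tile with no long factor is sparse because $N\ge7$, and its states with $z_N=0$ are all kept. This proves the claim.

Now take $S=S'$. The claim and translation invariance show that $H=I_J\otimes H'$ for some $H'$. Each $H_{zz}$ equals the block of a constant tuple. The slice with that constant label is kept whole, so the block is diagonal in its product basis.

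Therefore $H$ is diagonal in a product basis of $\pi S$. Each vector of this basis has a nonzero projection onto $C(S)$, because generic vectors of a long side have nonzero components in $M$.

**Step 4: The central cell.**

Two cells in the same long tile belong to distinct short neighbours of it. Steps 2 and 3 therefore show that every cell is invariant under $E$. So is every $\pi T$, and so is the image of every box of a dense tile.

Consider a root, a party $i<N$, and a summand $Q$ at that party. Summing over boxes shows that $E$, restricted to the image of the root, commutes with $P_Q$ at party $i$. Hence its restriction to $M^{\otimes(N-1)}$ commutes with $P_MP_QP_M$ at party $i$. The two roots supply both signs. By Lemma 5(2), $E$ is a scalar $\mu$ on $M^{\otimes(N-1)}$.

**Step 5: Induction along the forest.**

Assume that $E=\mu$ on $C(T)$. We show that $E=\mu$ on $\pi T$. Note that if a projector $\Pi$ commutes with $E$, then $E=\mu$ on $\Pi C(T)$.

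If $T$ is dense, let $\Pi$ project onto the image of a box. By Lemma 5(1), $\Pi C(T)$ is that whole image.

If $T$ is sparse and short, use the rank-one projectors of the basis found in Step 3.

If $T$ is sparse and long, let $J$ be its set of short positions. Its children are sparse short tiles, and Step 3 applies to each of them with this $J$. So $E$ acts as the identity at the positions $J$ on each child cell, and also on $C(T)$. Hence $E=I_J\otimes E'$ on $\pi T$. A constant slice is kept whole, and its states with a fixed $j_N$ show that $E'$ is diagonal in a generic product basis. Rank-one projectors again give $E=\mu$ on $\pi T$.

Since $\pi T$ contains the cells of all children of $T$, induction gives $E=\mu I$. ∎

## Appendix F. The proof of Theorem 3

**Lower bound.** Suppose that $n$ product states are strongest nonlocal, and put $D=d^{N-1}$. An ordered pair of distinct states imposes at most one linear equation on $I_k\otimes E$. It imposes none if the two states are orthogonal at party $k$, and each pair is orthogonal at some party. Each $k$ needs at least $D^2-1$ equations. Hence

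$$(N-1)\,n(n-1)\ge N(D^2-1).\tag{3}$$

Since $n\ge2\ge N/(N-1)$, this gives $n^2\ge ND^2/(N-1)$.

**Upper bounds.** Theorem 2 with $r=\lfloor d/3\rfloor$ gives the first bound. For the second, take

$$r=\big\lceil\max\{2\sqrt d,\ 6d\ln N/N\}\big\rceil,\qquad \rho=r/d.$$

If $N<7$ or $\rho>1/3$, then $d^{-1/2}+\ln N/N$ is bounded below by a positive constant, and the first bound suffices. Otherwise Lemma 6(2) applies, and we count its states.

- A sparse tile with a long side keeps at most a fraction $1/(d-r)+r^{-6}$ of its states.
- At most two tiles have no long side, and each keeps at most $Nr^{N-1}$ states.
- The dense tiles keep $\frac2r\sum_{\ell\in\{1,3,5\}}\binom N\ell r^\ell(d-r)^{N-\ell}$ states in total.

Therefore

$$\frac{f(N,d)}{d^{N-1}}\le\frac1{1-\rho}+\frac d{r^6}+\frac{2N}{3^{N-1}}+6N^5e^{-\rho(N-5)}.$$

We have $r^6\ge64d^3$ and $e^{-\rho(N-5)}\le e^{5/3}N^{-6}$. The right side is thus $1+O(d^{-1/2}+\ln N/N)$. ∎
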